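\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{\bf\Large Instability of Non-BPS Black Holes in M-theory on Arbitrary Calabi-Yau Threefolds and of Black Strings on Genus One Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Using the positivity of nef intersection numbers and 5D $\mathcal N=2$ supergravity, we prove that every double extremal black hole in M-theory on a Calabi-Yau threefold has recombination factor $R\geq1$, for any $h^{1,1}$. We also determine all cases of equality. This rules out the stable non-BPS black holes reported for three and four K\"ahler parameters. We then treat static spherical black holes, extremal or not, whose moduli run inside the K\"ahler cone. They satisfy $R\geq 2/3$ on every threefold, and $R\geq1$ on all two parameter models and all favorable complete intersections. Finally, we solve the electric and magnetic attractor equations completely for a family of genus one fibrations, which contains the four parameter toric hypersurface studied by Belhaj et al. All non-BPS double extremal black holes and black strings of this family have $1<R\leq3$.
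\end{abstract}

\tableofcontents

\section{Introduction}

In the last few years, non-BPS black branes in five dimensions (5D) have become a tool for studying minimal cycles in Calabi-Yau (CY) threefolds. In M-theory, black holes come from M2-branes on 2-cycles and black strings from M5-branes on 4-cycles. Long, Sheshmani, Vafa and Yau \cite{LSVY} considered double extremal solutions, for which the K\"ahler moduli are constant. They compared the mass or tension with that of the lightest union of BPS and anti-BPS branes of the same total charge. The ratio is the recombination factor $R$. For $R>1$, the decay into these constituents is energetically allowed and the brane is called unstable. For $R<1$, it is called stable.

The examples of \cite{LSVY} include stable strings but no stable black hole. A survey of 84 two parameter models \cite{MMT} and a study in weighted projective spaces \cite{BB} found no stable black hole either. In a related direction, the weak gravity conjecture for BPS charges was examined in \cite{AHR}, and a 4D example in which BPS states also suffice for non-BPS charges was given in \cite{GV}.

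Mishra and Tripathy \cite{MT} asked whether the instability of black holes holds on every threefold, and reported stable solutions on toric hypersurface CY threefolds (THCY) with $h^{1,1}=3$. Stable branes were then reported for a three parameter complete intersection (CICY) \cite{B3}. Belhaj, Belmahi, Bouhouch, Ennadifi and Sedra \cite{B4} reached $h^{1,1}=4$. For one THCY, they listed finitely many branches of solutions and evaluated $R$ on two electric and two magnetic branches. They found stable and unstable regions for both kinds of branes.

In this work, we answer the question of \cite{MT} for all threefolds at once. First, we prove that
\begin{equation}
R\geq 1\quad\text{for every double extremal black hole on every CY threefold,}
\end{equation}
and we classify the cases with $R=1$. This contradicts the stable black holes of \cite{MT,B4}, where the formula used for the constituent mass differs from the minimal one. Then, we let the moduli run and drop extremality. We obtain $R\geq2/3$ in general, and $R\geq1$ when $h^{1,1}=2$ or the cubic form is hyperbolic, which covers every favorable CICY. After that, we find all critical points for a family of genus one fibrations containing the THCY of \cite{B4}. On that manifold, the non-BPS charge directions at each point of the moduli space form a circle together with one isolated direction. None of them gives a stable black hole or a stable black string.

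Section 2 fixes the formalism. Section 3 proves the general black hole bounds. Sections 4 and 5 treat the black holes and the black strings of the fibered geometries, and Section 6 collects open questions.

\section{M-theory black branes and calibrated cycles}

Let $X$ be a smooth projective CY threefold with $h^{2,0}=0$. Let $\K$ be its K\"ahler cone and $J\in\K$ the class with components $t^I$. Products of classes denote intersections, and classes are real and taken up to numerical equivalence. The vector multiplet sector of the 5D theory \cite{GST} is fixed by
\begin{equation}
\mathcal V=\frac{J^3}{6}=\frac16C_{IJK}t^It^Jt^K,\qquad G_{IJ}=-\frac12\partial_I\partial_J\log\mathcal V,
\end{equation}
with the scalars restricted to $\mathcal V=1$. An electric charge $q\neq0$ is a curve class and a magnetic charge $p\neq0$ is a divisor class. A double extremal solution sits at a critical point of
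\begin{equation}
V^e_{eff}=G^{IJ}q_Iq_J\qquad\text{or}\qquad V^m_{eff}=4G_{IJ}p^Ip^J .
\end{equation}
Its mass or tension is $M=(\frac32V^e_{eff})^{1/2}$ or $T=(\frac32V^m_{eff})^{1/2}$, in units where a BPS brane has the volume of the cycle it wraps \cite{LSVY}.

It is useful to avoid coordinates. For any $J\in\K$, we put $C(D,D',D'')=DD'D''/J^3$ and
\begin{equation}\label{metric}
\ip{D}{D'}=\frac23G_{IJ}D^ID'^J=3\,C(J,J,D)\,C(J,J,D')-2\,C(J,D,D').
\end{equation}
This product is positive definite by the Hodge index theorem. One has $|J|=1$ and $\ip JD=C(J,J,D)$. A class $u$ orthogonal to $J$ is called primitive, and it obeys $C(J,u,D)=-\frac12\ip uD$. For primitive $u,u'$, we define a primitive class $u\circ u'$ by
\begin{equation}
\ip{u\circ u'}{u''}=C(u,u',u'')\quad\text{for all primitive }u''.
\end{equation}
A curve class $q$ defines a vector $q^\sharp$ by $\ip{q^\sharp}D=q\cdot D$, and we measure curve classes through this identification. Then
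\begin{equation}
M=|q|,\qquad T=3|p| .
\end{equation}

The lightest piecewise calibrated representatives have the volumes
\begin{equation}\label{cup}
M_\cup=\min_{q=q_+-q_-}J\cdot(q_++q_-),\qquad
V_\cup=\min_{p=p_+-p_-}3\ip{J}{p_++p_-}.
\end{equation}
Here $q_\pm$ lie in the closed Mori cone and $p_\pm$ in the closed effective cone. Rational interior points of these cones have effective multiples, so (\ref{cup}) is the large charge limit of the minimum over unions of holomorphic and antiholomorphic cycles. The recombination factors are
\begin{equation}
R=\frac{M}{M_\cup}\quad\text{for black holes},\qquad R=\frac{T}{V_\cup}\quad\text{for black strings}.
\end{equation}

To find the critical points, let $v$ denote $p$ or $q^\sharp$, and write $v=ZJ+u$ with $u$ primitive. Let $e$ be a primitive unit vector and put $J_\epsilon=J+\epsilon e$. Then $f=J_\epsilon^3/J^3=1-\frac32\epsilon^2+O(\epsilon^3)$, and
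\begin{align}
C(v,J_\epsilon,J_\epsilon)&=Z-\epsilon\ip ue+\epsilon^2\big(\ip{u\circ e}e-\tfrac12Z\big),\nonumber\\
C(v,v,J_\epsilon)&=Z^2-\tfrac12|u|^2+\epsilon\ip{u\circ u-Zu}e .
\end{align}
The point $f^{-1/3}J_\epsilon$ has the same volume as $J$. The squared norm of $v$ at that point is
\begin{equation}
3f^{-4/3}C(v,J_\epsilon,J_\epsilon)^2-2f^{-1/3}C(v,v,J_\epsilon)=|v|^2+\epsilon\ip v{\Sigma v}+\epsilon^2\mathcal H_m(e)+O(\epsilon^3),
\end{equation}
where $\Sigma$ is the symmetric operator $\Sigma v=-2(Ze+u\circ e+\ip ue J)$ and $\mathcal H_m$ is given below. For the inverse metric, the expansion is $|v|^2-\epsilon\ip v{\Sigma v}+\epsilon^2\mathcal H_e(e)$ with $\mathcal H_e=|\Sigma v|^2-\mathcal H_m$. The linear terms give the same equation for both kinds of branes,
\begin{equation}\label{att}
u\circ u=-2Zu,
\end{equation}
which is the known 5D attractor equation \cite{FG,MMT}. The BPS and anti-BPS solutions have $u=0$. The quadratic terms are
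\begin{align}
\mathcal H_m(e)&=2Z^2+\tfrac12|u|^2+6Z\ip{u\circ e}{e}+3\ip ue^2,\label{Hm}\\
\mathcal H_e(e)&=2Z^2-\tfrac12|u|^2+2Z\ip{u\circ e}{e}+4|u\circ e|^2+\ip ue^2.\label{He}
\end{align}
At a non-BPS solution of (\ref{att}), both forms are diagonal in an orthonormal eigenbasis of the operator $u\circ$ containing $u/|u|$.

\section{M-theory black holes from CY threefolds with arbitrary $h^{1,1}$}

In this section, $X$ is arbitrary. We begin with a dual description of $M_\cup$. Let $\Lambda$ be a closed convex cone which contains $\K$ and contains no line, and let $\Lambda^*$ be its dual. Then
\begin{equation}\label{dual}
W_\Lambda(J):=\min_{\substack{q=q_+-q_-\\ q_\pm\in\Lambda^*}}J\cdot(q_++q_-)=\max_{\substack{J=A+B\\ A,B\in\Lambda}}q\cdot(A-B).
\end{equation}
Indeed, the minimum is a norm in $q$. Its dual unit ball consists of the classes $D$ with $|q'\cdot D|\leq q'\cdot J$ for all $q'\in\Lambda^*$, that is, with $J\pm D\in\Lambda$. Setting $D=A-B$ gives (\ref{dual}). The two objective functions differ by $2(q_+\cdot B+q_-\cdot A)$, so optimal pairs obey
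\begin{equation}\label{slack}
q_+\cdot B=q_-\cdot A=0 .
\end{equation}
By Kleiman's theorem, the nef cone $\overline\K$ is dual to the closed Mori cone \cite{Laz}. Hence $W_{\overline\K}=M_\cup$, and $W_\Lambda\geq M_\cup$ for every such $\Lambda$.

\subsection{Recombination factor and instability of non-BPS black holes}

Let $J=A+B$ with $A$ and $B$ nef. Intersection numbers of nef classes are non-negative. Therefore the numbers
\begin{equation}
P_k=\binom3k\frac{A^{3-k}B^k}{J^3},\qquad k=0,1,2,3,
\end{equation}
form a probability distribution, with generating function $(A+xB)^3/J^3$. Differentiating at $x=1$ gives
\begin{equation}
\sum_kkP_k=3\,C(J,J,B),\qquad \sum_kk(k-1)P_k=6\,C(J,B,B).
\end{equation}
By (\ref{metric}), the variance of this distribution is
\begin{equation}\label{var}
\sigma^2=6\,C(J,B,B)+3\ip JB-9\ip JB^2=3\big(\ip JB-|B|^2\big)=3\ip AB .
\end{equation}
In particular $\ip AB\geq0$. Since $|A+B|=1$, we get
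\begin{equation}
|A-B|^2=1-\tfrac43\sigma^2\leq1 .
\end{equation}
We now take the pair $(A,B)$ which is optimal in (\ref{dual}). The Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
M_\cup=q\cdot(A-B)\leq|q|\sqrt{1-\tfrac43\sigma^2}
\end{equation}
for every charge and at every point of $\K$. At a critical point, $|q|$ is the black hole mass, and we obtain the main result.

\medskip\noindent
\emph{On any CY threefold, every double extremal black hole with moduli in the K\"ahler cone satisfies}
\begin{equation}\label{main}
\boxed{\;R\geq\left(1-\tfrac43\sigma^2\right)^{-1/2}\geq1 .\;}
\end{equation}
The critical point need not be a minimum, and the Mori cone need not be simplicial or finitely generated.

We next determine the cases of equality. By (\ref{CS}), $R=1$ requires $q^\sharp=|q|(A-B)$ and $\sigma=0$, so one of the $P_k$ equals $1$. Replacing $q$ by $-q$ exchanges $A$ and $B$, so we may assume $k=0$ or $k=1$.

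If $P_0=1$, then $J^2B=JB^2=0$. Hence $|B|=0$ and $q^\sharp\propto J$, which is the BPS case. If $P_1=1$, then $A^3=0$, $JB^2=0$ and $\ip JB=\frac13$. The class $B^2$ lies in the closed Mori cone and has degree zero, so it vanishes. Equation (\ref{metric}) then gives
\begin{equation}\label{flip}
J^3\ip{A-B}{D}=(4JB-J^2)D=(2AB-A^2)D .
\end{equation}
Conversely, suppose that $J=A+B$ with $A,B$ nef, $A^3=0$ and $B^2=0$, and take $q^\sharp=A-B$. Then $Z=\frac13$ and $u=\frac23J-2B$. For primitive $e$, one finds $C(u,u,e)=-\frac83C(J,B,e)=-\frac23\ip ue$, so (\ref{att}) holds. Moreover $M_\cup\geq q\cdot(A-B)=1=|q|$. This proves the following statement.

\medskip\noindent
\emph{A non-BPS double extremal black hole has $R=1$ if and only if there are nef classes $A,B$ with}
\begin{equation}\label{equal}
J=A+B,\qquad A^3=0,\qquad B^2=0,\qquad q\propto 2AB-A^2 .
\end{equation}
\emph{All other non-BPS double extremal black holes have $R>1$.}
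\medskip

The marginal case does occur. On the double cover of $\mathbb P^2\times\mathbb P^1$ branched along a smooth divisor of bidegree $(6,4)$, one can pull back $A$ and $B$ from the two factors. The bound $R\geq1$ is therefore sharp among non-BPS solutions.

Let us compare with \cite{MT,B4}. For $q=\sum\varrho_iC^i$, with $C^i$ the generators of a simplicial Mori cone, (\ref{cup}) gives $M_\cup=\sum|\varrho_i|K^i{}_jt^j$. Here $K$ is the K\"ahler cone matrix, so that $K^i{}_jt^j$ is the volume of $C^i$. Equation (5.7) of \cite{MT} and Section 3.2 of \cite{B4} use $\sum|\varrho_i|t^i$ instead, in bases where $K$ is not the identity. A ratio below one obtained in that way does not imply stability.

\subsection{Black holes with running moduli}

Consider now any static, spherically symmetric and asymptotically flat black hole of charge $q$. We assume that the moduli stay in $\K$ up to and including the horizon. We define $R=M/M_\cup$, where $M$ is the ADM mass and $M_\cup$ is evaluated at the asymptotic moduli $J_\infty$.

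Write $g_{00}=-e^{2U}$. In the standard radial coordinate $\rho$, with spatial infinity at $\rho=0$ and the horizon at $\rho=\infty$, the field equations include \cite{MO}
\begin{equation}
\ddot U=Q^2,\qquad \dot U^2+|\dot J|^2-Q^2=c^2,\qquad Q=e^U|q| .
\end{equation}
Here $c\geq0$ is the non-extremality parameter, and $\rho$ has been scaled to our units. One has $U(0)=0$ and $U(\infty)=-\infty$. The function $\mu=-\dot U$ obeys $\mu(0)=M$ and $\mu(\infty)=c$.

We use the fake superpotential argument \cite{CD,HHRR}, in the form of an inequality. Let $W$ be locally Lipschitz and homogeneous of degree one on $\K$, with
\begin{equation}\label{sub}
|dW|\leq|q|
\end{equation}
almost everywhere. Smoothing $W$ shows that $|\dot W|\leq|q||\dot Y|$ along every smooth path $Y$ in $\K$. We choose $Y=e^{U-c\rho}J$, which runs from $J_\infty$ to $0$. In the metric at $Y$, one has
\begin{equation}
|q|_Y=e^{-c\rho}Q,\qquad |\dot Y|_Y^2=(\mu+c)^2+|\dot J|^2=Q^2+2c(\mu+c).
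\end{equation}
Since $\dot\mu=-Q^2$, it follows that
\begin{equation}
-\dot W\leq\frac12\Big[Q^2+e^{-2c\rho}\big(Q^2+2c(\mu+c)\big)\Big]=-\frac12\frac{d}{d\rho}\Big[\mu+e^{-2c\rho}(\mu+c)\Big].
\end{equation}
Integrating over $\rho$, we obtain
\begin{equation}\label{mass}
M\geq W(J_\infty).
\end{equation}
The choice $W=\pm q\cdot J$ gives the BPS bound. We now construct stronger choices.

\paragraph{Arbitrary threefolds.} Let $B$ be a fixed class with $J^2B>0$ and $JB^2\geq0$ throughout $\K$, for instance a non-zero nef class. Put $\varphi=J^2B/J^3$. Equation (\ref{metric}) gives $(d\varphi)^\sharp=-B$ and $|B|^2\leq3\varphi^2$. The function
\begin{equation}\label{WB}
W_B=q\cdot J-\frac{2\,q\cdot B}{3\varphi}
\end{equation}
therefore obeys (\ref{sub}), because
\begin{equation}
|dW_B|^2=\Big|q^\sharp-\frac{2\,q\cdot B}{3\varphi^2}B\Big|^2=|q|^2-\frac{4(q\cdot B)^2}{3\varphi^2}\Big(1-\frac{|B|^2}{3\varphi^2}\Big)\leq|q|^2 .
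\end{equation}

Take an optimal nef pair $(A,B)$ at $J_\infty$. If $A$ or $B$ vanishes, then $M_\cup=|q\cdot J_\infty|\leq M$. Otherwise, put $a=\ip {J_\infty}A>0$ and $a'=\ip{J_\infty}B=1-a>0$. By (\ref{slack}), the numbers $m_+=q\cdot A$ and $m_-=-q\cdot B$ are non-negative, and their sum is $M_\cup$. Applying (\ref{mass}) to $W_B$ and to $-W_A$ gives
\begin{align}
3a'\big(M-\tfrac23M_\cup\big)&\geq a'm_+-(5a'-2)m_-,\nonumber\\
3a\big(M-\tfrac23M_\cup\big)&\geq a\,m_--(5a-2)m_+ .
\end{align}
If both right-hand sides were negative, we would have $aa'<(5a-2)(5a'-2)=25aa'-6$. This means $aa'>\frac14$, which is impossible. Hence
\begin{equation}\label{twothirds}
\boxed{\;R\geq\tfrac23\quad\text{on every CY threefold.}\;}
\end{equation}

To reach $R\geq1$, we use $W_\Lambda$ itself. It is a minimum of linear functions of $J$, so it is concave and locally Lipschitz. Where it is differentiable, $dW_\Lambda=q_++q_-$. Since $|q_++q_-|^2=|q|^2+4\ip{q_+}{q_-}$, it is enough to show that optimal pairs obey
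\begin{equation}\label{rep}
\ip{q_+}{q_-}\leq0
\end{equation}
throughout $\K$. This says that the two constituents do not attract, which is the force test proposed in \cite{LSVY}. We may assume $q_\pm\neq0$. By (\ref{slack}), $A$ and $B$ are then non-zero boundary points of $\Lambda$.

\paragraph{Two parameter models.} Take $\Lambda=\overline\K$. Then $(A,B)$ is a basis, and $q_\pm$ are positive multiples of the dual basis vectors. The off-diagonal entry of the inverse Gram matrix has the sign of $-\ip AB$. Thus (\ref{rep}) follows from (\ref{var}).

\paragraph{Hyperbolic cubic forms.} The cubic form is called hyperbolic if, for some $J\in\K$, the polynomial $x\mapsto(xJ-D)^3$ has only real roots for every $D$. We need three classical facts.
\begin{itemize}
\item The component of $\{D^3>0\}$ containing $J$ is a convex cone, and the form is hyperbolic with respect to each of its points. Its closure $\Lambda$ consists of the classes whose roots are all non-negative. For a hyperbolic form of any degree, the derivative along a vector of the cone is hyperbolic, and its cone contains the original one \cite{Gar}.
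\item A hyperbolic form is a limit of forms which are hyperbolic with respect to the same $J$ and have non-zero gradient at every non-zero real zero \cite{Nuij}.
\item A symmetric trilinear form on a Euclidean space attains its maximum over triples of unit vectors at a triple of equal vectors \cite{Ban}.
\end{itemize}
The cone $\Lambda$ contains $\K$. It contains no line, since a class whose roots all vanish has $J^2D=JD^2=0$ and hence $|D|=0$.

Suppose first that the gradient condition of the second fact holds. The supporting functionals of $\Lambda$ at $B$ and $A$ are then positive multiples of $B^2$ and $A^2$, and so are $q_+$ and $q_-$, respectively. Scale $J$ so that $J^3=1$. Write $A=aJ+w$ and $B=a'J-w$, with $w$ primitive and $a+a'=1$. Then
\begin{equation}
(A^2)^\sharp=\big(a^2-\tfrac12|w|^2\big)J-aw+w\circ w,\qquad
(B^2)^\sharp=\big(a'^2-\tfrac12|w|^2\big)J+a'w+w\circ w .
\end{equation}
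The conditions $A^3=a^3-\frac32a|w|^2+w^3=0$ and $B^3=a'^3-\frac32a'|w|^2-w^3=0$ give
\begin{equation}
|w|^2=\tfrac23(1-3aa'),\qquad w^3=aa'(a'-a).
\end{equation}
Substituting these values, we find
\begin{align}
\ip{A^2}{B^2}&=\big(a^2-\tfrac12|w|^2\big)\big(a'^2-\tfrac12|w|^2\big)-aa'|w|^2+(a'-a)w^3+|w\circ w|^2\nonumber\\
&=|w\circ w|^2-\tfrac12|w|^4 .\label{AB}
\end{align}
For a primitive unit vector $e$, the polynomial $x^3-\frac32x-e^3$ has only real roots, so $|e^3|\leq1/\sqrt2$ (compare \cite{Lin}). The third fact then gives $|w\circ w|\leq|w|^2/\sqrt2$, and (\ref{AB}) proves (\ref{rep}).

For a general hyperbolic form, we approximate as in the second fact. By (\ref{dual}), $W_\Lambda(J)$ is the maximum of $q\cdot D$ over the classes whose roots lie in $[-1,1]$. Roots depend continuously on the coefficients, so $W_\Lambda$ and the metric converge uniformly on compact subsets of $\K$. The integrated form of (\ref{sub}) along paths therefore passes to the limit.

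This applies to every favorable CICY. By this we mean a complete intersection in $\prod_i\mathbb P^{n_i}$, with multidegrees $d_{ir}\geq0$, whose second cohomology is spanned by the hyperplane classes $h_i$. For $J=\sum t_ih_i$, its volume is
\begin{equation}
\mathcal V=\prod_r\Big(\sum_id_{ir}\frac{\partial}{\partial t_i}\Big)\prod_i\frac{t_i^{n_i}}{n_i!}.
\end{equation}
The monomial is hyperbolic, with the positive orthant as its cone. By the first fact, $\mathcal V$ is hyperbolic when all $d_{ir}>0$. The general case follows by continuity in $d_{ir}$, since $\mathcal V>0$ on the open orthant. We conclude that, with running moduli and with or without extremality,
\begin{equation}\label{run}
\boxed{\;R\geq1\quad\text{for $h^{1,1}=2$ and for hyperbolic cubics, including all favorable CICYs.}\;}
\end{equation}

\section{M-theory black holes from genus one fibrations}

We now consider a family for which the attractor equations can be solved completely. Let $X\to S$ be a genus one fibration over a smooth projective surface. We assume that $H^2(X,\mathbb R)$ is spanned by the classes of $S$ and one effective divisor $E$, and that
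\begin{equation}\label{family}
N E=0,\qquad N=E+H,
\end{equation}
for a nef class $H$ on $S$ with $H^2>0$. Generic Weierstrass models over del Pezzo surfaces have this form, with $E$ the section and $H=-K_S$. Below, a product of two base classes is their intersection number on $S$. We denote by $L$ the closed forward light cone of $S$. It is self-dual and lies in the closed effective cone of $S$.

Let $d>0$ be the degree of $E$ on a fiber, and write $J=sN+\beta$ with $\beta$ a base class. Equation (\ref{family}) gives $N^2=NH$, so that
\begin{equation}\label{vol}
J^3=d\,(3s\beta^2+3s^2H\beta+s^3H^2)=3d\,s\,b^2(1+\xi),
\end{equation}
where we have introduced
\begin{equation}
\eta=\tfrac12sH,\qquad b=\beta+\eta,\qquad \xi=\frac{\eta^2}{3b^2}.
\end{equation}
For $J\in\K$, the fiber volume $ds$ is positive. Moreover $J^2E=d\beta^2>0$ and $JEH=d\,H\beta\geq0$. Hence $\beta$ lies in the interior of $L$, and $0<\xi<\frac13$.

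The THCY of \cite{B4} belongs to this family. It has $(h^{1,1},h^{2,1})=(4,106)$, and its coordinates $z_1,\dots,z_8$ have the weights
\begin{equation}
\begin{pmatrix}0&0&0&1&0&1&3&1\\0&0&1&1&1&1&4&0\\0&1&1&2&0&2&6&0\\1&0&0&0&0&1&2&0\end{pmatrix}.
\end{equation}
Its equation sets $z_7^2$ equal to a quartic in $z_1,z_6$, so $d=2$. The base is the toric surface with coordinates $z_2,z_3,z_4,z_5,z_8$. On it, the toric curves $D_8,D_2,D_5$ form a chain with self-intersections $-2,-1,-1$. The weights give
\begin{equation}
D_3=D_2+D_5,\qquad D_4=D_8+2D_2+D_5,\qquad D_6=D_1+D_4 .
\end{equation}
Thus $D_4$ is nef with $D_4^2=1$. Also $D_1D_6=0$ on $X$, because $z_1=z_6=0$ forces $z_7=0$. So (\ref{family}) holds with $E=D_1$, $H=D_4$ and $N=D_6$. In the basis $J=t_1D_3+t_2D_5+t_3D_6+t_4D_8$ of \cite{B4}, one gets\footnote{Equation (3.8) of \cite{B4} has an additional term $t_2^3/3$. It is absent from the effective potentials used there.}
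\begin{equation}
\mathcal V=t_3(2t_1t_4-t_2^2-2t_4^2)+t_3^2(t_1+t_2)+\tfrac13t_3^3 .
\end{equation}
The four Mori generators listed there have volumes $-t_2$, $t_2+t_4$, $t_3$ and $t_1-2t_4$, which gives
\begin{equation}
M_\cup=|2q_1-q_2+q_4|(-t_2)+|2q_1+q_4|(t_2+t_4)+|q_3|t_3+|q_1|(t_1-2t_4).
\end{equation}

\subsection{All BPS and non-BPS black hole solutions}

Fix $J$, and let $(\alpha,\delta)$ denote the class $\alpha s(N-\frac12H)+\delta$, where $\delta$ is a base class. Then $J=(1,b)$ and $sE=(1,-\eta)$. For $D=(\alpha,\delta)$, equation (\ref{vol}) reads
\begin{equation}\label{cubic}
C(D,D,D)=\frac{\alpha\,\delta^2/b^2+\xi\alpha^3}{1+\xi}.
\end{equation}
This form is invariant under the Lorentz group acting on $\delta$. The primitive classes are spanned by $w=(2,-(1+3\xi)b)$ and by the classes $n=(0,\delta)$ with $b\delta=0$, which are orthogonal to $w$. Polarizing (\ref{cubic}) gives
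\begin{gather}
|w|^2=2(1-3\xi),\qquad |n|^2=-\frac{2\delta^2}{3(1+\xi)b^2},\nonumber\\
w\circ w=\frac{1+9\xi}{1-3\xi}\,w,\qquad w\circ n=-n,\qquad n\circ n'=-\frac{\ip n{n'}}{|w|^2}\,w .\label{table}
\end{gather}
For $u=xw+n$, the attractor equation (\ref{att}) becomes
\begin{equation}
(x-Z)\,n=0,\qquad |n|^2=2(1+9\xi)x^2+4(1-3\xi)Zx .
\end{equation}
If $n=0$, then $x=0$ or $(1+9\xi)x=-2(1-3\xi)Z$. If $n\neq0$, then $x=Z$ and $|n|^2=6(1+\xi)Z^2$. In the last case we normalize $Z=\frac13$, so that $\delta^2=-(1+\xi)^2b^2$, and we put $2F=(1+\xi)b-\delta$. Up to a non-zero real factor, the complete list of solutions is therefore
\begin{align}
v_0&=(1,b),\nonumber\\
v_{\rm I}&=3\big(7\xi-1,\;(1+3\xi-6\xi^2)b\big),\label{sol}\\
v_{\rm II}&=(1,\;b-2F),\qquad F^2=0,\qquad 2Fb=(1+\xi)b^2 .\nonumber
\end{align}
The first one is BPS. The two non-BPS branches have
\begin{equation}\label{norms}
{\rm I}:\quad Z=1+9\xi,\quad |u|^2=8(1-3\xi)^3,\qquad\qquad {\rm II}:\quad Z=\tfrac13,\quad|u|^2=\tfrac89 .
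\end{equation}
Writing $q\cdot(\alpha,\delta)=q_0\alpha+\gamma\delta/b^2$, the electric charges with $q^\sharp\propto v$ are
\begin{equation}\label{charges}
(q_0,\gamma)\propto\begin{cases}
(1+3\xi,\;2b)&\text{BPS},\\
\big(-1+12\xi-3\xi^2,\;2(1-\xi+6\xi^2)b\big)&\text{branch I},\\
\big(1-\xi,\;-2(b-2F)\big)&\text{branch II}.
\end{cases}
\end{equation}
As $J$ runs over $\K$, these expressions parametrize all allowed electric charges.

Branch II exists for $h^{1,1}\geq3$, and $F$ ranges over a sphere of dimension $h^{1,1}-3$. For the THCY this is a circle, so the finite lists of \cite{B4} cannot be complete. The second black hole solution of that paper is the point $F\propto D_3$ of the circle.

We now evaluate the Hessian (\ref{He}). Along $u$, it equals $14Z^2+\frac12|u|^2>0$. On branch I, the other eigenvalues of $u\circ$ all equal $\lambda=2(1-3\xi)>0$. Since $4\lambda^2>\frac12|u|^2$, this branch consists of strict local minima.

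On branch II, an eigenvector orthogonal to $u$ with eigenvalue $\lambda$ has $\mathcal H_e=2(\lambda+Z)(2\lambda-Z)$. By (\ref{table}), the trace of $u\circ$ on the plane of $w$ and $n$ is $4\xi/(1-3\xi)$. Hence the eigenvalues transverse to $u$ are
\begin{equation}\label{eig}
\lambda=\frac23+\frac{4\xi}{1-3\xi}\quad\text{once},\qquad \lambda=-\frac13\quad\text{with multiplicity }h^{1,1}-3 .
\end{equation}
The first gives a positive mode and the others give zero modes. The Lorentz transformations fixing the spacelike class $b-2F$ preserve the potential, and they move $J$ along an orbit of dimension $h^{1,1}-3$. The zero modes are therefore exactly flat, and branch II also consists of local minima.

\subsection{Recombination factor and stability of the black holes}

A nef class $sN+\beta$ has $s\geq0$ and $\beta\in L$. By (\ref{vol}), its cube vanishes only if $s=0$. Two such classes cannot add up to $J$, so the marginal case (\ref{equal}) does not occur. On the other hand, $M_\cup\geq|Z|$, and (\ref{norms}) gives $|u|^2\leq8Z^2$. Thus
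\begin{equation}
\boxed{\;1<R\leq3\quad\text{for all non-BPS double extremal black holes of the family.}\;}
\end{equation}

The bound $R\geq1$ also holds with running moduli, in the setting of Section 3.2. To see this, take $\Lambda=\{sN+\beta:\ s\geq0,\ \beta\in L\}$. Write $q\cdot(sN+\beta)=\kappa s+\nu\beta$, where $\nu$ is a base class. We may assume $\kappa\geq0$, and there are three cases.

If $\nu\in L$, then $W_\Lambda=q\cdot J$ and the BPS bound suffices.

If $-\nu\in L$, let $q_+$ and $q_-$ be the functionals $\kappa s$ and $-\nu\beta$, which lie in $\Lambda^*$. The vector $q_+^\sharp$ is a non-negative multiple of
\begin{equation}
J+\frac{2w}{|w|^2}=\frac{3(1-\xi)sN-6\xi b-3(1-\xi)\eta}{1-3\xi}.
\end{equation}
Its base component lies in $-L$, so $\ip{q_+}{q_-}\leq0$. Hence the linear function $(q_++q_-)\cdot J\geq M_\cup$ obeys (\ref{sub}).

If $\nu^2<0$, the maximum in (\ref{dual}) at $J_\infty$ is attained at a base class $B$ which is an extreme point of $L\cap(\beta-L)$. Since $\nu$ takes both signs on $L$, this point is neither $0$ nor $\beta$. It is therefore a non-zero null class, with $q\cdot B<0$. It obeys $J^2B>0$ and $JB^2=0$ on $\K$, so (\ref{WB}) applies. The inequality $(J_\infty-B)^3\geq0$ gives $3\varphi(J_\infty)\leq1$, and hence
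\begin{equation}
M\geq W_B(J_\infty)\geq q\cdot(J_\infty-2B)=W_\Lambda(J_\infty)\geq M_\cup .
\end{equation}

\section{M-theory black strings from genus one fibrations}

\subsection{All 5D black string solutions}

Strings obey the same equation (\ref{att}), with $v=p$. The allowed magnetic charges are therefore exactly the multiples of the classes (\ref{sol}). For the THCY, branch I is the third string solution of \cite{B4}, and the point $F\propto D_3$ of branch II is the second one.

Along $u$, the Hessian (\ref{Hm}) equals $\frac72|u|^2-10Z^2$. On branch I, this is
\begin{equation}
18\,(1-24\xi-3\xi^2-42\xi^3),
\end{equation}
and all other modes are positive. This polynomial has a single positive root $\xi_*$, with $\frac1{25}<\xi_*<\frac1{24}$. Branch I is thus a local minimum for $\xi<\xi_*$ and has one negative mode for $\xi>\xi_*$.

On branch II, the mode along $u$ equals $18Z^2$, and the others equal $6Z(Z+\lambda)$ with $\lambda$ given by (\ref{eig}). As for black holes, this branch consists of local minima with $h^{1,1}-3$ exactly flat directions.

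\subsection{Stability of 5D black strings}

Suppose that $p_-$ and $p+p_-$ both lie in the closed effective cone. Then (\ref{cup}) gives
\begin{equation}\label{Rs}
R\geq\frac{\sqrt{Z^2+|u|^2}}{Z+2\ip J{p_-}} .
\end{equation}
We exhibit a suitable $p_-$ on each branch, using only $E$ and the classes of $L$. From (\ref{cubic}), the required volumes are
\begin{equation}
\ip J{sE}=\frac{\beta^2}{3(1+\xi)b^2},\qquad \ip JF=\frac13 .
\end{equation}

On branch I, the charge can be written as
\begin{equation}
v_{\rm I}=3(7\xi-1)\,sE+3(1+3\xi-6\xi^2)\,\beta+3(10\xi-6\xi^2)\,\eta ,
\end{equation}
where the last two terms lie in $L$. For $\xi\geq\frac17$, we take $p_-=0$ and get $R>1$. For $\xi<\frac17$, we take $p_-=3(1-7\xi)sE$ and put $r=\sqrt{3\xi}$. The reversed triangle inequality for $b=\beta+\eta$ gives $\beta^2\leq(1-r)^2b^2$. Hence
\begin{equation}
2\ip J{p_-}\leq\Delta:=2(1-r^2)(1-r)^2 .
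\end{equation}
Since $Z+\frac12\Delta\leq2+3r^2<2(1+r)^2$, we find
\begin{equation}
(Z+\Delta)^2-Z^2=2\Delta\big(Z+\tfrac12\Delta\big)<8(1-r^2)^3=|u|^2 .
\end{equation}
Thus (\ref{Rs}) gives $R>1$ again.

On branch II, one has $v_{\rm II}=sE+(b+\eta-2F)$. Put $\ell=2F/(1+\xi)$, so that $\ell b=b^2$. Both $\ell$ and $2b-\ell$ are non-zero forward null classes. Pairing them with $\beta$ and $\eta$, respectively, gives $\ell\eta<b^2$ and $\ell\eta<2b\eta$. Therefore $2F\eta=(1+\xi)\ell\eta<2b\eta+\xi b^2$, and
\begin{equation}
2F(b+\eta)<(1+2\xi)b^2+2b\eta<(b+\eta)^2 .
\end{equation}
It follows that $b+\eta-\theta F\in L$ for some $\theta\in(1,2]$. Taking $p_-=(2-\theta)F$ in (\ref{Rs}), we obtain $R\geq3/(5-2\theta)>1$.

Finally, $V_\cup\geq3|Z|$ and $|u|^2\leq8Z^2$ bound $R$ from above. We conclude that
\begin{equation}
\boxed{\;1<R\leq3\quad\text{for all non-BPS double extremal black strings of the family.}\;}
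\end{equation}
In particular, the THCY has no stable non-BPS double extremal string. The stable regions of \cite{B4} were obtained by decomposing $p$ along $D_3,D_5,D_6,D_8$. These classes do not generate the effective cone, which also contains $D_1=D_6-D_4$ and $D_2=D_3-D_5$. That decomposition can therefore overestimate $V_\cup$.

\section{Conclusion and discussions}

We have shown that no double extremal black hole in M-theory on a CY threefold is lighter than its BPS and anti-BPS constituents. The reason is the identity (\ref{var}): when the K\"ahler class is split into two nef classes, their scalar product is a variance. The only non-BPS solutions at threshold are those of (\ref{equal}). We have extended the bound to running moduli for two parameter models, for hyperbolic cubic forms and for the fibrations (\ref{family}). For these fibrations, which include the four parameter THCY, we have also found all electric and magnetic critical points and their Hessians, and proved that no double extremal string recombines.

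These statements concern two-derivative supergravity at large charge. They show that a decay is energetically allowed, but they do not give its rate. They also do not exclude stable non-BPS particles of small charge.

Some questions remain open. For running moduli on a general threefold, we have proved only $R\geq\frac23$. We know of no example with $R<1$, and (\ref{run}) shows that any example needs a non-hyperbolic cubic form with $h^{1,1}\geq3$. Flows which cross a flop wall have not been treated. For strings there is no universal analogue of (\ref{main}), since recombination occurs on other threefolds \cite{LSVY}. It would be useful to characterize those threefolds in terms of their effective cones.

\begin{thebibliography}{99}
\bibitem{LSVY} C. Long, A. Sheshmani, C. Vafa and S.-T. Yau, \emph{Non-holomorphic cycles and non-BPS black branes}, arXiv:2104.06420.
\bibitem{MMT} A. Marrani, A. Mishra and P. K. Tripathy, \emph{Non-BPS black branes in M-theory over Calabi-Yau threefolds}, JHEP 06 (2022) 163, arXiv:2202.06872.
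\bibitem{BB} A. Belhaj and A. Bouhouch, \emph{On stability behaviors of 5D M-theory black objects}, arXiv:2403.16724.
\bibitem{AHR} M. Alim, B. Heidenreich and T. Rudelius, \emph{The weak gravity conjecture and BPS particles}, arXiv:2108.08309.
\bibitem{GV} N. Gendler and I. Valenzuela, \emph{Merging the weak gravity and distance conjectures using BPS extremal black holes}, arXiv:2004.10768.
\bibitem{MT} A. Mishra and P. K. Tripathy, \emph{Stable non-BPS black holes and black strings in five dimensions}, arXiv:2310.14187.
\bibitem{B3} A. Belhaj et al., \emph{On 5D black brane stabilities from M-theory on three parameter Calabi-Yau threefolds}, arXiv:2405.15937.
\bibitem{B4} A. Belhaj, H. Belmahi, A. Bouhouch, S. E. Ennadifi and M. B. Sedra, \emph{Black holes and black strings in M-theory on Calabi-Yau threefolds with four K\"ahler parameters}, arXiv:2501.07167.
\bibitem{GST} M. G\"unaydin, G. Sierra and P. K. Townsend, \emph{The geometry of $N=2$ Maxwell-Einstein supergravity and Jordan algebras}, Nucl. Phys. B 242 (1984) 244.
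\bibitem{FG} S. Ferrara and M. G\"unaydin, \emph{Orbits and attractors for $N=2$ Maxwell-Einstein supergravity theories in five dimensions}, arXiv:hep-th/0606108.
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer (2004), Section 1.4.
\bibitem{MO} P. Meessen and T. Ort\'in, \emph{Non-extremal black holes of $N=2$, $d=5$ supergravity}, arXiv:1107.5454.
\bibitem{CD} A. Ceresole and G. Dall'Agata, \emph{Flow equations for non-BPS extremal black holes}, JHEP 03 (2007) 110, arXiv:hep-th/0702088.
\bibitem{HHRR} D. Harlow, B. Heidenreich, M. Reece and T. Rudelius, \emph{The weak gravity conjecture: a review}, arXiv:2201.08380.
\bibitem{Gar} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959) 957.
\bibitem{Nuij} W. Nuij, \emph{A note on hyperbolic polynomials}, Math. Scand. 23 (1968) 69.
\bibitem{Ban} S. Banach, \emph{\"Uber homogene Polynome in $(L^2)$}, Studia Math. 7 (1938) 36.
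\bibitem{Lin} D. Lindemann, \emph{Properties of the moduli set of complete connected projective special real manifolds}, arXiv:1907.06791.
\end{thebibliography}

\end{document}
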